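\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Fractional Iterates in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}[pr]{Theorem}
\newtheorem{co}[pr]{Corollary}
\newtheorem{lem}[pr]{Lemma}
\theoremstyle{remark}
\newtheorem{de}[pr]{Definition}
\newtheorem{ex}[pr]{Example}
\newtheorem{qu}[pr]{Question}

\newcommand{\Def}[1]{\textbf{\itshape #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathbb O}
\newcommand{\LL}{\mathbb L}
\newcommand{\LP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
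\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\W}{{\textstyle\bigwedge^2}}

\begin{document}
\maketitle

\begin{abstract}
We ask which fractional iterates $T^{[s]}$ of a transseries $T$ given in
closed form satisfy an algebraic differential equation. Closed forms may
involve algebraic functions, exponentials, integrals, solutions of linear
differential equations with polynomial coefficients, compositions and
inverses. There are only two possibilities. Either the Abel function of
$T$ satisfies a Schwarzian equation and every iterate is differentially
algebraic, or the differentially algebraic iterates form a cyclic group.
This gives a theorem of Julia--Fatou--Ritt type for commuting
transcendental functions. For $e^z-1$, for $\sin z$, and for $x^2+c$ with
$c\ne0,-2$, no iterate of non-integer real order satisfies an algebraic
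differential equation.
\end{abstract}

\section*{Introduction}

Fractional iterates can be computed term by term, but they can seldom be
written down. Edgar \cite[Thm.~4.4]{edgar} proved that every large positive
transseries $T\ne x$ of exponentiality $0$ has an \Def{Abel function}, a
large positive transseries $V$ with $V\circ T=V+\varepsilon$, where
$\varepsilon=\pm1$. Its real iterates are
$$
 T^{[s]}=V^{[-1]}\circ(V+\varepsilon s),\qquad s\in\R .
$$
For $T=x^2+c$ he records closed forms when $c=0$ or $c=-2$. He expects that
there are no others, and leaves this statement to be made precise
\cite[\S6]{edgar}.

The general problem is to decide, when $T$ is given by a formula, for which
$s$ the iterate $T^{[s]}$ is given by one. We allow $T$ to be any
\emph{explicit} transseries (Definition~\ref{de:explicit}). This class
contains all elementary and Liouvillian transseries, admits substitution in
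Bessel and hypergeometric functions, and is closed under composition and
inversion. Of $T^{[s]}$ we require only an algebraic differential equation.
Theorem~\ref{main} says that the set of such $s$ is $\R$ or
$\frac1n\Z$, according as $V$ is differentially algebraic or not. In
particular, one differentially algebraic iterate of irrational order
forces all the others to be so. Edgar's expectation is confirmed in
Example~\ref{ex:julia}.

There are two lines of earlier work. Julia, Fatou and Ritt classified
commuting \emph{rational} functions with no common iterate; see
\cite{ritt1}, \cite{pakovich}. Differential transcendence of linearizing
functions was proved for non-exceptional rational maps by Ritt \cite{ritt2}
and by Becker \& Bergweiler \cite{BB}, and at parabolic points of entire
maps by Aschenbrenner \& Bergweiler \cite{AB}; see also \cite{BR},
\cite{casale}. Those transcendence results concern $V$, or the iteration
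group as a whole. They do not decide whether an individual iterate, such as
the half-iterate of $\sin z$, satisfies a differential equation. Our theorem
supplies that step, and needs neither convergence nor a global analytic
continuation of $T$. It is a nonlinear counterpart of the results on pairs
of linear difference equations in \cite{SS}.

The proof reduces the problem to algebraic functions
(Sections \ref{s:diff}--\ref{s:red}) and then treats those
(Section~\ref{s:alg}). Several tools are borrowed. Differentials that vanish
along a solution come from Ax \cite{ax}, and their matrix version from
\cite{BCFN}. Section~\ref{s:alg} rests on Willis's tidy subgroups
\cite{willis}, whose meaning for one field automorphism was explained by
Chatzidakis \& Hrushovski \cite{CH}. The search for an invariant orbifold is
modelled on the rational case. Section~\ref{s:abel} adapts Lie's
classification of vector fields on a line, which plays a similar role in
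\cite{casale}. We do not settle the case of an arbitrary differentially
algebraic $T$; see Question~\ref{qu}.

\subsection*{Review}
Let $\T$ be the field of well-based real transseries \cite{DMM}, and $\LP$
the group of its large positive elements under composition. Put $\K=\T[i]$
and $\partial=d/dx$. The Schwarzian derivative is written $\{y,x\}$.

If $S\in\LP$, $S\ne x$, and $y\in\K$ satisfies $y\circ S=y$, then $y\in\C$.
Indeed, we may take $y$ real. If it is not constant, a M\"obius transform of
it belongs to the group $\LP$ and can be cancelled.

Let $\D\subset\K$ be the field of elements \Def{differentially algebraic}
over $\C$. It is algebraically closed and stable under complex conjugation.
The set $\D\cap\LP$ is a group, and $\D\circ S=\D$ for $S$ in this group.

The oscillating transseries form the differential domain
$\OO=\bigoplus_\varphi\K e^{i\varphi}$, where $\varphi\in\T$ is purely large
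or zero \cite[\S7.7]{hoeven}. We call the summands of an element its
\Def{components}. For bounded real $\varphi$, the element
$e^{i\varphi}\in\K$ is defined by the power series. Right composition with
$S\in\LP$ is an automorphism of $\OO$ that permutes the spaces
$\K e^{i\varphi}$. The fraction field of $\OO$ has constant field $\C$. A
homogeneous linear differential equation of order $n$ over $\D$ has $n$
independent solutions in $\OO$. (See \cite[\S7.7]{hoeven}; the elements of
$\D$ are grid-based by \cite[Chap.~8]{hoeven}.)

Let $\E\subset\OO$ be the $\D$-span of the $e^{i\varphi}$ with
$\varphi\in\D\cap\T$, and let $\LL$ be its fraction field. A nonzero
component of a solution of a linear equation over $\D$ is again a solution.
When it is written $re^{i\varphi}$ with $r,\varphi$ real, we have
$r'/r+i\varphi'\in\D$, so it belongs to $\E$. Thus every linear system over
$\D$ has a fundamental matrix in $\mathrm{GL}_n(\E)$.

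\section{Explicit Transseries}

\begin{de}\label{de:explicit}
The field $\CC$ of \Def{explicit} transseries is the least subfield of $\K$
containing $\C(x)$ and having these properties.
\begin{enumerate}
\item[(a)] It is algebraically closed and closed under $\partial$.
\item[(b)] It contains each $y\in\K^\times$ with $y'\in\CC$ or $y'/y\in\CC$.
\item[(c)] It contains each $y\in\K$ satisfying an equation
$\sum_j p_j(u)\,(d/du)^jy=0$, where $u\in\CC\setminus\C$,
$d/du=(1/u')\partial$, and the $p_j$ are complex polynomials, not all zero.
\item[(d)] If $y\in\CC$ and $S\in\CC\cap\LP$, then $y\circ S$ and $S^{[-1]}$
belong to $\CC$.
\end{enumerate}
\end{de}

\begin{thm}\label{main}
Let $T\in\LP$ be explicit, of exponentiality $0$, and different from $x$.
Let $V$ be its Abel function. Exactly one of the following holds.
\begin{enumerate}
\item[\rm(i)] There are $a\in\C$ and an explicit $R$ with
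$\{V,x\}-a(V')^2=R$. Every $T^{[s]}$ is differentially algebraic.
\item[\rm(ii)] $V$ is not differentially algebraic. There is an integer
$n\ge1$ such that $T^{[s]}$ is differentially algebraic if and only if
$s\in\frac1n\Z$.
\end{enumerate}
\end{thm}

\begin{co}
Let $S,T\in\LP$ commute, with $T$ explicit and $S$ differentially algebraic.
Either $S^{[m]}=T^{[n]}$ for some integers $(m,n)\ne(0,0)$, or one
differentially algebraic transseries conjugates both $S$ and $T$ to
translations.
\end{co}
\begin{proof}
Assume $T\ne x$. If $T$ has exponentiality $0$, then $S=T^{[s]}$ for some $s$
by \cite[Prop.~5.4]{edgar}, and the theorem applies. Otherwise let $m\ne0$
and $n$ be the exponentialities of $T$ and $S$. Then $S^{[m]}\circ T^{[-n]}$
has exponentiality $0$ and commutes with $T$. It equals $x$, since otherwise
$T$ would be one of its fractional iterates and would have exponentiality $0$.
\end{proof}

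From now on $T$ and $V$ are as in the theorem. Put
$$
 A=\{\,s\in\R: T^{[s]}\in\D\,\},\qquad
 \sigma_\alpha y=y\circ T^{[\alpha]}\quad(\alpha\in A).
$$
Since $\CC\subseteq\D$, the set $A$ is a group containing $\Z$. It acts on
$\D$ and on $\E$. The main task is to show that $A/\Z$ is finite when
$V\notin\D$.

\section{Differentials}\label{s:diff}

Let $\Omega$ be the module of K\"ahler differentials of $\E$ over $\C$.
Because $\D^\times$ is divisible, $\E$ is isomorphic to the group algebra
over $\D$ of a $\Q$-vector space. So $\Omega$ is free, and $\E$ is a directed
union of smooth finitely generated $\C$-algebras. Elements of $\E$ are
algebraically independent exactly when their differentials are linearly
independent.

Let $\iota$ be contraction with $\partial$, so that $\iota(dy)=y'$. Write
$\partial=\iota d+d\iota$ also for the Lie derivative. Define
$$
 \eta_y=dy-y'\,dx,\qquad N=\ker(\iota\colon\Omega\to\E),\qquad
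 \Gamma=\{\,\omega\in N:\partial\omega=0\,\}.
$$
The map $y\mapsto\eta_y$ is a derivation, and $\partial\eta_y=\eta_{y'}$.
The complex vector space $\Gamma$ is also defined by $\iota\omega=0$ and
$\iota\,d\omega=0$. These conditions are unchanged if $\partial$ is rescaled,
so composition with any $S\in\D\cap\LP$ preserves $\Gamma$. Tensor products
and exterior powers of vector spaces are taken over $\C$.

\begin{lem}\label{lem:basis}
We have $N=\Gamma\otimes\E$ and $d\Gamma\subseteq\W\Gamma$.
\end{lem}
\begin{proof}
Take a shortest $\LL$-linear relation among elements of $\Gamma$, with one
coefficient $1$. Applying $\partial$ shows that all its coefficients are
constant. So $\Gamma\otimes\E\to N$ is injective.

The module $N$ is generated by the $\eta_y$ with $y\in\D$ and by the
elements $e^{-i\varphi}d(e^{i\varphi})-i\,d\varphi$ of $\Gamma$. For
$y\in\D$, the $\D$-span of $\eta_y,\eta_{y'},\dots$ is finite dimensional and
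closed under $\partial$. A fundamental matrix turns a basis of it into one
killed by $\partial$. This proves surjectivity.

For $\omega\in\Gamma$, the equation $\iota\,d\omega=0$ puts $d\omega$ in
$\W\Gamma\otimes\E$. Its coefficients are constant because
$\partial\,d\omega=0$.
\end{proof}

\subsection*{Blocks}
Call a finite dimensional space $G\subseteq\Gamma$ \Def{stable} if
$dG\subseteq\W G$. Then $d$ makes the dual of $G$ a Lie algebra, and stable
subspaces of $G$ correspond to its quotients. Call $G$ \Def{simple} if this
Lie algebra is simple (in particular, not abelian).

A \Def{curve field} is an algebraically closed field $B$ with
$\C\subset B\subset\D$, of transcendence degree $1$ over $\C$. Let $M$ be a
square matrix of differentials of $B$, and let $Y\in\mathrm{GL}_n(\E)$
satisfy $Y'=\iota(M)Y$. Define $\Theta$ by
\begin{equation}\label{eq:theta}
 dY=MY+Y\Theta .
\end{equation}
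Then $\iota\Theta=0$. Since $dM=0$ and $M\wedge M=0$, we get
$d\Theta=-\Theta\wedge\Theta$. So the entries of $\Theta$ span a stable
subspace of $\Gamma$, which we call a \Def{block over} $B$. Its dual is the
least subspace $\g\subseteq\mathfrak{gl}_n(\C)$ with
$\Theta\in\Gamma\otimes\g$, and this is a Lie subalgebra.

Let $\Gamma_0$ be the sum of all blocks over all curve fields. Put
$$
 \Gamma_{k+1}=\{\,\omega\in\Gamma: d\omega\in\Gamma_k\wedge\Gamma\,\},
 \qquad \Gamma_\infty=\bigcup_k\Gamma_k .
$$
These spaces increase with $k$. Composition with any $S\in\D\cap\LP$
preserves each of them.

\begin{lem}\label{lem:explicit}
If $y$ is explicit, then $\eta_y\in\Gamma_\infty\otimes\E$.
\end{lem}
\begin{proof}
We check that the set of $y\in\D$ with this property satisfies
Definition~\ref{de:explicit}. It is a field satisfying (a), because
$y\mapsto\eta_y$ is a derivation commuting with $\partial$.

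(b) Let $f$ be $y'$ or $y'/y$, and suppose $\eta_f\in\Gamma_k\otimes\E$. Let
$\eta$ be $\eta_y$ or $\eta_y/y$, respectively. Then $\partial\eta=\eta_f$ and
$d\eta=-\eta_f\wedge dx$. By the first equation, $\eta=\omega+\eta_1$ with
$\omega\in\Gamma$ and $\eta_1\in\Gamma_k\otimes\E$. Both $d\eta$ and $d\eta_1$
lie in the exterior ideal generated by $\Gamma_k$. By Lemma~\ref{lem:basis},
$d\omega\in\Gamma_k\wedge\Gamma$. So $\eta\in\Gamma_{k+1}\otimes\E$.

(c) Apply (\ref{eq:theta}) to the companion system. It gives
$\eta_y-(y'/u')\eta_u=dy-(y'/u')\,du\in\Gamma_0\otimes\E$.

(d) Composition with $S$ sends $\eta_y$ to
$\eta_{y\circ S}-(y'\circ S)\eta_S$. So if $S$ has the property, then $y$ has
it if and only if $y\circ S$ does. For the inverse take $y=S^{[-1]}$.
\end{proof}

\begin{lem}\label{lem:base}
Let $G\subseteq\Gamma_0$ be simple. There is exactly one curve field $B$ such
that $G$ is contained in a block over $B$.
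\end{lem}
\begin{proof}
Let $\fs$ be the dual of $G$. Choose a finite sum of blocks containing $G$.
In its dual Lie algebra, the annihilators of these blocks are ideals with
intersection $0$. If each mapped onto $\fs$, so would their iterated bracket,
which is $0$. So one of them maps to $0$, and $G$ lies in a block.

Let that block be given by (\ref{eq:theta}) over $B_1$, and write
$\fs=\g/\fa$. For $v\in\g$,
$$
 d(YvY^{-1})=[M,YvY^{-1}]+Y[\Theta,v]Y^{-1}.
$$
Hence the $\LL$-spans of $Y\g Y^{-1}$ and $Y\fa Y^{-1}$ are preserved by all
derivations of $\LL$ over $B_1$. They are therefore defined over $B_1$. The
same formula shows that $d-\operatorname{ad}M$ induces a connection on their
quotient. In a $B_1$-basis of the quotient and a fixed basis of $\fs$,
conjugation by $Y$ becomes an invertible matrix $Y_1$ over $\LL$ with
$$
 dY_1=M_1Y_1+Y_1\vartheta .
$$
Here $M_1$ is a matrix of differentials of $B_1$, and $\vartheta$ is the
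adjoint image of the canonical element of $G\otimes\fs$. So $\vartheta$
depends only on $G$, and $\vartheta\ne0$, $\iota\vartheta=0$.

Suppose that $G$ also lies in a block over $B_2\ne B_1$, and form $Y_2,M_2$
likewise. The matrix $g=Y_1Y_2^{-1}$ satisfies $dg=M_1g-gM_2$. So its entries
are algebraic over $B_1B_2$. The two curve fields are algebraically
independent. Specializing the variable of $B_2$ to a general complex number
gives an invertible matrix $h$ over $B_1$ with $dh=M_1h$. Then
$d(h^{-1}Y_1)=h^{-1}Y_1\vartheta$. Contraction shows that $h^{-1}Y_1$ is
constant. So $\vartheta=0$, a contradiction.
\end{proof}

\section{Torsion}\label{s:tor}

\emph{Throughout Sections \ref{s:tor}--\ref{s:alg} we assume $V\notin\D$.}

The group ring $\C[A]$ is a domain; write $[\alpha]$ for its basis elements.
Torsion always refers to this ring, unless another is named. For $k=\pm1$,
let $\E_k$ be $\E$ with the action
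$$
 [\alpha]h=(\sigma_\alpha h)\cdot\big((T^{[\alpha]})'\big)^k .
$$
Thus $\iota\colon\Omega\to\E_1$ is equivariant, and $\E_{-1}$ is the module
of vector fields.

\begin{lem}\label{lem:const}
Let $a\in\OO$ satisfy a nontrivial finite relation
$\sum c_\alpha\,a(x+\alpha)=0$, with $c_\alpha\in\C$ and $\alpha\in\R$. Then
$a$ is a finite sum of terms $p(x)e^{\lambda x}$, with $p\in\C[x]$ and
$\lambda\in\C$.
\end{lem}
\begin{proof}
If $\varphi\succ x$, the translates of $\K e^{i\varphi}$ are all different.
No component of $a$ lies in such an orbit, since the farthest translate of
the farthest component could not cancel. If $\varphi\preccurlyeq x$, then
$\K e^{i\varphi}$ is translation invariant. So we may assume
$0\ne a=be^{i\varphi}$ with $\varphi\preccurlyeq x$. Also
$b'/b\preccurlyeq1$, since otherwise the translates of $b$ have different
orders of magnitude.

Let $\K^\flat$ consist of the series all of whose monomials $\mathfrak m$
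satisfy $\mathfrak m'\prec\mathfrak m$. Then
$a=e^{\lambda x}(f+r)e^{i\psi}$, where $\lambda\in\C$, $\psi\prec x$ is purely
large or zero, $0\ne f\in\K^\flat$, and $r\prec e^{-\delta x}$ for some real
$\delta>0$. On $\K^\flat e^{i\psi}$ the operator $\partial$ strictly lowers
orders of magnitude, and translation is given by Taylor's series
\cite[\S6]{DMM}. Separating the exponentially small terms, we get
$$
 \chi(\lambda+\partial)(fe^{i\psi})=0,\qquad
 \chi(z)=\sum c_\alpha e^{\alpha z}.
$$
If $\chi$ has order $m$ at $\lambda$, the leading term shows that
$\partial^m(fe^{i\psi})=0$. So $m\ge1$, and $fe^{i\psi}$ is a polynomial.
Subtract the solution $e^{\lambda x}fe^{i\psi}$ from $a$ and repeat. The next
$\lambda$ has the same imaginary part and a smaller real part. The process
stops, since $\chi$ has finitely many zeros on a horizontal line.
\end{proof}

\begin{lem}\label{lem:dens}
The modules $\E_1$ and $\E_{-1}$ are torsion-free.
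\end{lem}
\begin{proof}
Let $0\ne h\in\E_k$ be torsion. Write $h=(a\circ V)(V')^k$ with $a\in\OO$.
Then Lemma~\ref{lem:const} applies to $a$. Take a nonzero component $a_0$ of
$a$ and the corresponding component $h_0$ of $h$. Their absolute values belong
to $\D\cap\T$, and $|h_0|^k=(|a_0|^k\circ V)\,V'$. Integration gives
$F_1=F_2\circ V$ with nonconstant $F_1,F_2\in\D\cap\T$. After a M\"obius
transformation both are in $\LP$. So $V=F_2^{[-1]}\circ F_1\in\D$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:tensor}
Let $H$ be a subgroup of $A$, and let $W,W'$ be $\C[H]$-modules with $W'$
torsion-free. Then $W\otimes W'$, with the diagonal action, is torsion-free
over $\C[H]$.
\end{lem}
\begin{proof}
We may assume $W'$ finitely generated. Then it embeds in a free module, and
$W\otimes\C[H]$ is free.
\end{proof}

\begin{lem}\label{lem:closed}
If $\omega\in\Gamma$ is torsion and $d\omega=0$, then $\omega=0$.
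\end{lem}
\begin{proof}
Suppose $\omega\ne0$. It is not exact, since $\omega=dh$ would give $h'=0$.
So the first de Rham cohomology of $\E$ has torsion. This cohomology is the
complexification of $\varinjlim H^1(X(\C),\Q)$, where $X$ runs through the
spectra of the smooth finitely generated subalgebras of $\E$. A torsion-free
$\Q[A]$-module has torsion-free complexification. Hence there is a nonzero
class $c\in H^1(X(\C),\Q)$, for some $X$, that is killed in the limit by a
nonzero element $\sum n_\alpha[\alpha]$ of $\Z[A]$.

Choose $X'$ on which this relation holds, and let
$\pi_\alpha\colon X'\to X$ be induced by $\sigma_\alpha$. Recall that the
Albanese map $X\to\Alb X$ is universal for maps to semi-abelian varieties
and induces an isomorphism on rational $H^1$. The homomorphism
$$
 \pi=\sum n_\alpha\Alb(\pi_\alpha)\colon\Alb X'\to\Alb X
$$
satisfies $\pi^*c=0$, so it is not surjective. Let $u$ be the resulting
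nonconstant map from $X$ to the cokernel of $\pi$. Then
$\sum n_\alpha\,u\circ\pi_\alpha$ is constant. So $u^*\kappa$ is torsion for
every invariant differential $\kappa$ on the cokernel. By
Lemma~\ref{lem:dens}, $\iota(u^*\kappa)=0$ for all $\kappa$. Thus the
coordinates of $u$ have derivative $0$, and $u$ is constant, a contradiction.
\end{proof}

\begin{pr}\label{pr:torsion}
If $\Gamma_\infty$ is not torsion-free, then $\sigma_\beta B=B$ for some
curve field $B$ and some nonzero $\beta\in A$.
\end{pr}
\begin{proof}
Let $\Gamma_\tor$ be the torsion submodule of $\Gamma$. If
$\omega\in\Gamma_\tor$, the alternating tensor $d\omega$ is torsion. By
Lemma~\ref{lem:tensor} it vanishes in $\Gamma\otimes(\Gamma/\Gamma_\tor)$. So
$d\Gamma_\tor\subseteq\W\Gamma_\tor$.

Suppose $\Gamma_k\cap\Gamma_\tor=0$. Then $\W\Gamma_\tor$ embeds in
$\W(\Gamma/\Gamma_k)$. So every $\omega\in\Gamma_{k+1}\cap\Gamma_\tor$ has
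$d\omega=0$, and is zero by Lemma~\ref{lem:closed}. By induction, our
hypothesis forces $\Gamma_0\cap\Gamma_\tor\ne0$.

Some finite sum of blocks therefore meets $\Gamma_\tor$ in a nonzero stable
space. Let $G$ be a minimal nonzero stable subspace of it. Its dual is simple
or one dimensional, and Lemma~\ref{lem:closed} excludes the latter. A sum of
distinct simple spaces is direct, because a Lie algebra maps onto the product
of finitely many distinct simple quotients. Since $G$ consists of torsion
elements, its translates cannot all be distinct. So $\sigma_\beta G=G$ for
some $\beta\ne0$. Now apply Lemma~\ref{lem:base}.
\end{proof}

\section{Reduction to a Curve}\label{s:red}

We now use the twisted action
$[\alpha]\eta=\sigma_\alpha\eta/(T^{[\alpha]})'$ on $\Omega$. On $N$ it is
the diagonal action on $\Gamma\otimes\E_{-1}$, where $A$ still acts on
$\Gamma$ by the $\sigma_\alpha$. For $y\in\D\setminus\C$ put
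$\theta_y=dy/y'$. Then $[\alpha]\theta_y=\theta_{\sigma_\alpha y}$. The elements
$$
 c_y(\alpha)=[\alpha]\theta_y-\theta_y\in\Gamma\otimes\E_{-1}
$$
satisfy
\begin{equation}\label{eq:cocycle}
 ([\beta]-1)\,c_y(\alpha)=([\alpha]-1)\,c_y(\beta).
\end{equation}
Also, $c_y(\alpha)=0$ if and only if $\sigma_\alpha y$ is algebraic over
$\C(y)$.

\begin{lem}\label{lem:spread}
Let $\Lambda\subseteq\Gamma$ be a $\C[A]$-submodule. If
$c_y(\beta)\in\Lambda\otimes\E_{-1}$ for one $\beta\ne0$, then
$c_y(\alpha)\in\Lambda\otimes\E_{-1}$ for all $\alpha\in A$.
\end{lem}
\begin{proof}
By (\ref{eq:cocycle}), the image of $c_y(\alpha)$ in
$(\Gamma/\Lambda)\otimes\E_{-1}$ is fixed by $[\beta]$. It is zero by Lemmas
\ref{lem:dens} and~\ref{lem:tensor}.
\end{proof}

\begin{pr}\label{pr:curve}
If $A/\Z$ is infinite, then some curve field is preserved by all of $A$.
\end{pr}
\begin{proof}
If $\Gamma_\infty$ has torsion, use Proposition~\ref{pr:torsion} and then
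Lemma~\ref{lem:spread} with $\Lambda=0$. So assume that $\Gamma_\infty$ is
torsion-free.

Write $c=c_x$. Let $G_0\subseteq\Gamma$ be the least subspace with
$c(1)\in G_0\otimes\E_{-1}$. Since $c(1)=\eta_T/T'$,
Lemma~\ref{lem:explicit} gives $G_0\subseteq\Gamma_\infty$. So the module
$\Lambda=\C[A]G_0$ embeds in a free module $\Phi=\C[A]^r$. By
Lemma~\ref{lem:spread}, every $c(\alpha)$ lies in $\Lambda\otimes\E_{-1}$.

(A) \emph{An invariant differential.} Regard elements of
$\Phi\otimes\E_{-1}$ as finitely supported functions $A\to\E_{-1}^r$. The
action is $([\alpha]f)(s)=[\alpha]\big(f(s-\alpha)\big)$, and it extends to
all functions. The pointwise finite sums
$$
 \zeta^+=-\sum_{k\ge0}[k]\,c(1),\qquad \zeta^-=\sum_{k<0}[k]\,c(1)
$$
satisfy $([1]-1)\zeta^\pm=c(1)$. By (\ref{eq:cocycle}), the function
$([\alpha]-1)\zeta^\pm-c(\alpha)$ is fixed by $[1]$. Its support is bounded on
one side, so it is zero. Thus $\zeta^+-\zeta^-$ is fixed by $A$. It is
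supported by finitely many cosets of $\Z$, and $A/\Z$ is infinite, so it too
is zero. Therefore $\zeta=\zeta^+=\zeta^-$ has finite support.

Put $G_n=\sum_{|k|\le n}\sigma_kG_0$. The image of $\zeta$ in
$(\Phi/\bigcup G_n)\otimes\E_{-1}$ is fixed by $[1]$, so it vanishes by
Lemma~\ref{lem:tensor} for $H=\Z$. Fix $n$ with
$\zeta\in G_n\otimes\E_{-1}$. Then $\theta=dx-\zeta$ belongs to $\Omega$, has
$\iota\theta=1$, and is fixed by every $[\alpha]$.

(B) \emph{A first integral.} Write $\eta_T=\sum f_j\omega_j$ in a basis of
$G_0$. The $f_j$ are independent over $\C$, so their Wronskian is not zero.
Hence the differentials of the field $F=\C(x,T,T',\dots)$ span
$\LL\,dx+\LL G_0$. Let $F_0$ be the compositum of the $\sigma_kF$ with
$|k|\le n$; it is finitely generated. Since $c(k)\in\LL G_n$ for these $k$,
the differentials of $F_0$ span $\LL\,dx+\LL G_n=\LL\theta\oplus\LL G_n$.

For a large integer $l$, the spaces $G_n$, $\sigma_lG_n$, $\sigma_{2l}G_n$
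have disjoint supports in $\Phi$, so they are independent. Put
$F_j=\sigma_{jl}F_0$ for $j=1,2$, and $m=\dim G_n$. Any $k$ of the three
fields $F_0,F_1,F_2$ generate a field of transcendence degree $km+1$.

So $F_0$ has transcendence degree $m$ over $F_1$, over $F_2$, and over
$F_1F_2$, but $m+1$ over $\C$. The locus over $\overline{F_1F_2}$ of a
generating tuple of $F_0$ is therefore defined over $\overline{F_1}$ and over
$\overline{F_2}$, but not over $\C$. Its least field of definition contains a
nonconstant $y\in\overline{F_1}\cap\overline{F_2}\subseteq\D$. Now
$$
 dy\in(\LL\theta\oplus\LL\,\sigma_lG_n)\cap
 (\LL\theta\oplus\LL\,\sigma_{2l}G_n)=\LL\theta .
$$
So $\theta_y=\theta$, and $c_y(\alpha)=0$ for every $\alpha$. The algebraic
closure of $\C(y)$ is the required curve field.
\end{proof}

\section{The Algebraic Case}\label{s:alg}

\begin{pr}\label{pr:alg}
If $V\notin\D$ and $A$ preserves a curve field $B$, then $A/\Z$ is finite.
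\end{pr}

An example shows what the proof must allow for. Let
$J(q)=q^{-1}+744+\cdots$ be the modular invariant, and define
$T=x^2-1488x+\cdots$ by $T(J(q))=J(q^2)$. Then $T^{[s]}$ is algebraic whenever
$2^s$ is rational. Here the differential equation for $V$ comes from the
uniformization of a curve. We will produce such a uniformization in general.

A \Def{function field} will mean a subfield of $B$ that is finitely generated
and transcendental over $\C$. The group $\operatorname{Aut}(B/\C)$ is totally
disconnected and locally compact, and its compact open subgroups are the
groups $\Gal(B/L)$ of the function fields $L$ \cite[\S6.3]{shimura}. Willis's
theorem on tidy subgroups (\cite[\S\S5--6]{willis}; see also
\cite[Thm.~4.4]{CW}) therefore takes the following form.

Let $H\subseteq A$ be a finitely generated subgroup. There are a function
field $K$, nonzero homomorphisms $\rho_1,\dots,\rho_\ell\colon H\to\Z$, and
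integers $t_j\ge2$ with the properties below. We write
$K_\alpha=\sigma_\alpha K$, $d(\alpha)=[KK_\alpha:K]$, and $U=\Gal(B/K)$.
\begin{enumerate}
\item[(W1)] For each $\alpha\in H$, $d(\alpha)$ is the least value of
$[L\cdot\sigma_\alpha L:L]$ over all function fields $L$.
\item[(W2)] $d(\alpha)=\prod_j t_j^{\max(\rho_j(\alpha),0)}$.
\item[(W3)] $U=U_0U_1\cdots U_\ell$, where the $U_j$ are closed subgroups,
$H$ normalizes $U_0$, and $\ker\rho_j$ normalizes $U_j$ for $j\ge1$.
\end{enumerate}

No $\beta\ne0$ preserves a function field. Indeed, every automorphism of a
curve has an eigenvector among the rational differentials, and its image
under $\iota$ would contradict Lemma~\ref{lem:dens}. In particular
$\bigcap\ker\rho_j=0$.

Let $X$ and $Y_\alpha$ be the smooth projective curves of $K$ and
$KK_\alpha$. The inclusion of $K$ and the map $\sigma_\alpha$ give
$p,q\colon Y_\alpha\to X$, of degrees $d(\alpha)$ and $d(-\alpha)$. Write
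$e_p,e_q$ for their ramification indices. The next lemma is proved at the end
of the section.

\begin{lem}\label{lem:orbifold}
Suppose $H\cong\Z^2$. There is $\nu\colon X\to\{1,2,\dots,\infty\}$, equal to
$1$ outside a finite set, such that for all $\alpha\in H$ and $y\in Y_\alpha$,
$$
 \frac{\nu(p(y))}{e_p(y)}=\frac{\nu(q(y))}{e_q(y)}\in\{1,2,\dots,\infty\}.
$$
\end{lem}

\begin{proof}[Proof of Proposition~\ref{pr:alg}]
Suppose $A/\Z$ is infinite. If $A\subseteq\Q$, then $1/n\in A$ for infinitely
many $n$. Apply (W1) and (W2) to $H=\frac1n\Z$. The minima $d(1)$ and $d(-1)$
do not depend on $n$, and they are $n$th powers. So both equal $1$, and
$\sigma_1$ preserves a function field, which is impossible.

Otherwise take $H=\Z+\Z s$ with $s\in A$ irrational. By
Lemma~\ref{lem:orbifold}, $Y_\alpha$ has an orbifold structure for which both
$p$ and $q$ are orbifold coverings of $(X,\nu)$. Points of weight $\infty$ are
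punctures. The Euler characteristics satisfy
$d(\alpha)\,\chi(X,\nu)\le2$, and $d$ is unbounded. So $\chi(X,\nu)\le0$, and
$(X,\nu)$ is uniformized by the plane or the disk.

Let $w$ be a local inverse of the uniformizing map. For nonconstant $f\in K$,
the Schwarzian $r=\{w,f\}$ is meromorphic on $X$, so $r\in K$. Put
$$
 R=r\,(f')^2+\{f,x\}\in\D .
$$
By the chain rule, $R$ does not depend on $f$. Since $p$ is a covering, the
same construction on $Y_1$ gives the same $R$. Since $q$ is a covering, we may
also compute it from $\sigma_1f$ and $\sigma_1r$. This gives
$R=(R\circ T)(T')^2+\{T,x\}$. Now $\{V,x\}$ satisfies the same equation. So
$(\{V,x\}-R)/(V')^2$ is fixed by $\sigma_1$, and is constant. Hence $V\in\D$,
a contradiction.
\end{proof}

\subsection*{Technical Lemmas}
Let $H\cong\Z^2$. For $\Sigma\subseteq H$, let $K_\Sigma$ be the compositum of
the $K_\alpha$ with $\alpha\in\Sigma$. Say that $\beta$ is \Def{between}
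$\alpha$ and $\gamma$ if each $\rho_j(\beta)$ lies in the closed interval with
ends $\rho_j(\alpha)$ and $\rho_j(\gamma)$. In that case (W2) gives
$$
 [K_\alpha K_\gamma:K_\alpha]=d(\beta-\alpha)\,d(\gamma-\beta)
 \ge[K_\alpha K_\beta K_\gamma:K_\alpha],
$$
and therefore
\begin{equation}\label{eq:between}
 K_\beta\subseteq K_\alpha K_\gamma .
\end{equation}
In particular $K_{\{0,\beta,\dots,n\beta\}}$ has degree $d(\beta)^n$ over $K$.
Comparing degrees, we see that it is linearly disjoint over $K$ from
$K_{\{-n\beta,\dots,-\beta,0\}}$.

We will measure sets of places of $B$ over $\C$. Let $\mu$ be Haar measure on
$\operatorname{Aut}(B/\C)$ with $\mu(U)=1$. For a function field $L$, an
\Def{$L$-fiber} is the set of all places of $B$ above one place of $L$. It is a
homogeneous space of $\Gal(B/L)$. Give each $L$-fiber the invariant measure of
mass $\mu(\Gal(B/L))$, and let $m_L$ be the sum of these measures. If
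$L\subseteq L'$, a place of $L'$ with ramification index $e$ accounts for the
fraction $e/[L':L]$ of its $L$-fiber. Hence
\begin{equation}\label{eq:measure}
 dm_L(P)=e_P(L'/L)\,dm_{L'}(P).
\end{equation}
So all the $m_L$ have the same null sets, and $H$ preserves these. Write
$m=m_K$. A place $P$ restricts to a place of $K_\alpha\cong K$, which is a
point $z_\alpha(P)\in X$.

For $\beta\ne0$, the \Def{$\beta$-graph} has vertex set $X$, with an edge from
$p(y)$ to $q(y)$ for each $y\in Y_\beta$. The finiteness assertion in the next
lemma is a case of a theorem of Bella\"iche \cite{bellaiche}.

\begin{lem}\label{lem:Z}
The union $Z$ of the finite connected components of the $\beta$-graph is
finite, and does not depend on $\beta\ne0$.
\end{lem}
\begin{proof}
Call it $Z_\beta$ for now. All but finitely many components have
$e_p=e_q=1$ on every edge. Take $k$ finite components of this kind. Consider
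the differentials $\kappa$ on $X$ whose poles are simple and lie in these
components, with residue constant on each component. They form a space of
dimension at least $k-1$, and $p^*\kappa-q^*\kappa$ is holomorphic. If $k-1$
exceeded the genus of $Y_\beta$, some $\kappa\ne0$ would be fixed by
$\sigma_\beta$, contrary to Lemma~\ref{lem:dens}. So $Z_\beta$ is finite.

Let $W_0$ be the set of places above $Z_\beta$. Let $\gamma\in H$, and put
$W=\Gal(B/K_{\Z\beta})\,\sigma_\gamma W_0$. This is a finite union of
$L$-fibers for some $L$, so its stabilizer is open. The stabilizer contains
$\sigma_\beta$ and $\Gal(B/K_{\Z\beta})$. By compactness it contains the
Galois group of $B$ over $K_{\{-n\beta,\dots,n\beta\}}$ for some $n$. By
conjugation it contains those over $K_{\{0,\dots,2n\beta\}}$ and
$K_{\{-2n\beta,\dots,0\}}$. These two fields meet in $K$, so the stabilizer
contains $U$.

Thus $W$ is the set of all places above a finite subset of $X$, and that
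subset is a union of components of the $\beta$-graph. So
$\sigma_\gamma W_0\subseteq W_0$ for all $\gamma\in H$. This gives
$Z_\beta\subseteq Z_\gamma$ for $\gamma\ne0$, and equality follows by symmetry.
\end{proof}

For now we consider only places $P$ that are not above $Z$. For these,
$z_\alpha(P)\notin Z$ for all $\alpha$. The inertia group of $P$ in $U$ is
procyclic; let $\tau$ be a topological generator. For $k\ge1$ put
$$
 \DD_k(P)=\{\,\alpha\in H:\tau^k\text{ fixes }K_\alpha\text{ pointwise}\,\}.
$$
Then $\Sigma\subseteq\DD_k(P)$ if and only if $e_P(KK_\Sigma/K)$ divides $k$.
The set $\DD_k(P)$ contains $0$. By (\ref{eq:between}), it contains every
element between two of its members. Let $\Delta(\alpha)=d(-\alpha)/d(\alpha)$.
This is a homomorphism, and equals $\mu(\Gal(B/K_\alpha))$.

\begin{lem}\label{lem:segment}
Fix $k\ge1$ and $\beta,v\in H$ with $\beta\ne0$. There are $C$ and
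$0<\lambda<1$ such that, for every segment
$\Sigma=\{\alpha,\alpha+\beta,\dots,\alpha+n\beta\}$ with $n\ge0$,
$$
 m\{\,P:\Sigma\subseteq\DD_k(P),\ (\Sigma+v)\cap\DD_k(P)=\emptyset\,\}
 \le C\lambda^n\Delta(\alpha)\Delta(\beta)^{n/2}.
$$
\end{lem}
\begin{proof}
Let $E$ be the finite set of branch points of $p\colon Y_v\to X$ outside $Z$.
For $P$ in the set to be measured and $\gamma\in\Sigma$, the element $\tau^k$
fixes $K_\gamma$ but not $K_{\gamma+v}$. So $z_\gamma(P)\in E$. We count the
places of $K_\Sigma$ with this last property for all $\gamma\in\Sigma$.

Such a place determines a path $y_1,\dots,y_n$ in the $\beta$-graph with all
vertices in $E$. Extending places one step at a time shows that at most
$\prod e_p(y_j)$ places give this path. Starting from the other end gives the
bound $\prod e_q(y_j)$. Put $d_\pm=d(\pm\beta)$, and for $z,z'\in E$ let
$$
 Q(z,z')=\sum_{p(y)=z,\ q(y)=z'}\sqrt{\frac{e_p(y)\,e_q(y)}{d_+d_-}} .
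$$
Taking the geometric mean of the two bounds, the number of places is at most
$(d_+d_-)^{n/2}$ times the sum of the entries of $Q^n$.

We claim that $Q$ has spectral radius less than $1$. Let $f\ge0$ be a Perron
eigenvector with $\sum f(z)^2=1$, extended by zero to $X$. Its eigenvalue is
$$
 \sum_{y\in Y_\beta}\sqrt{e_p(y)/d_+}\,f(p(y))\cdot
 \sqrt{e_q(y)/d_-}\,f(q(y)),
$$
which is at most $1$ by the Cauchy--Schwarz inequality. Equality would mean
that $f(p(y))>0$ exactly when $f(q(y))>0$. The support of $f$ would then be a
union of finite components, although it is disjoint from $Z$. This proves the
claim.

Each $K_\Sigma$-fiber has $m_{K_\Sigma}$-measure
$\Delta(\alpha)d_+^{-n}=\Delta(\alpha)\Delta(\beta)^{n/2}(d_+d_-)^{-n/2}$.
On our set, (\ref{eq:measure}) gives
$m\le k\,m_{KK_\Sigma}\le k\,m_{K_\Sigma}$. The estimate follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orbifold}]
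(A) \emph{For almost every $P$: if $\DD_k(P)$ contains a line $\Z\beta$,
$\beta\ne0$, then $\DD_k(P)=H$.} For large $n$, the element $\alpha\pm\beta$
is between $\alpha$ and $\pm n\beta$. So $\DD_k(P)$ is a union of cosets of
$\Z\beta$. If it omits $v$, it omits $v+\Z\beta$. Apply
Lemma~\ref{lem:segment} to $\{-n\beta,\dots,n\beta\}$. The bound is
$C\lambda^{2n}$, which tends to $0$. There are only countably many choices of
$k,\beta,v$.

(B) \emph{The index $e_P(K_H/K)$ is almost everywhere constant on each
$K$-fiber not above $Z$.} Let $f$ be the indicator function of the condition
$\DD_k(P)=H$. Choose $0\ne\beta\in\ker\rho_j$. By (A), $f$ agrees almost
everywhere with the indicator of the condition $e_P(K_{\Z\beta}/K)\mid k$.
That condition is invariant under $\Gal(B/K_{\Z\beta})$, which contains $U_0$
and $U_j$. By (W3), each element of $U$ preserves $f$ almost everywhere. So
$f$ is almost everywhere constant on each fiber. This holds for all $k$,
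which proves (B).

Let $\nu(z)$ be this constant value of $e_P(K_H/K)$ above $z\notin Z$. Put
$\nu=\infty$ on $Z$. If $y\in Y_\alpha$ is not above $Z$, then for almost
every $P$ above $y$ both quotients in the lemma equal $e_P(K_H/KK_\alpha)$.
Above $Z$ both are $\infty$.

(C) \emph{The set where $\nu>1$ is finite.} Each $K$-fiber has measure $1$.
So by (A) it is enough to show that, outside a set of finite measure,
$\DD=\DD_1(P)$ contains a line. The kernels of the $\rho_j$ give $r\ge2$
distinct lines in the plane $H\otimes_\Z\R$. Choose nonzero
$\beta_1,\dots,\beta_{2r}\in H$ on their rays, in cyclic order, with
$\beta_{i+r}=-\beta_i$. No $\rho_j$ changes sign on a cone spanned by
consecutive $\beta_i$.

Suppose first that $\Delta$ is not identically $1$. If $\Delta(\gamma)<1$,
then $\N\gamma\subseteq\DD$ outside a set of finite measure: sum the case
$n=0$, $v=\gamma$ of Lemma~\ref{lem:segment} over $\alpha\in\N\gamma$. Choose
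such a $\gamma$ inside each open cone that meets the half-plane $\Delta<1$. If
$\beta_i$ bounds that cone, each element of $\N\beta_i$ is between $0$ and a
large multiple of $\gamma$. The closures of these cones cover a closed
half-plane, so they contain a pair $\pm\beta_i$. Thus $\DD\supseteq\Z\beta_i$
outside a set of finite measure.

Now suppose $\Delta=1$. Put $v_1=-(\beta_1+\dots+\beta_r)$ and
$v_{i+1}=v_i+2\beta_i$, so that $v_{i+r}=-v_i\ne0$. The segments
$$
 \Sigma_i(n)=\{\,nv_i+j\beta_i:0\le j\le2n\,\}
$$
are the sides of a polygon, which for $n=0$ is $\{0\}$. If every
$\Sigma_i(n+1)$ meets $\DD$, then all of them lie in $\DD$. Indeed, a vertex is
between any two points on its adjacent sides, and a point of a side is
between its ends. So if not all the polygons lie in $\DD$, there are $n,i$
such that $\Sigma_i(n)\subseteq\DD$ while $\Sigma_i(n+1)$ is disjoint from
$\DD$. Since $\Sigma_i(n)+v_i\subseteq\Sigma_i(n+1)$, this happens on a set of
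measure at most $C\lambda^{2n}$. The sum over $n$ and $i$ is finite. For every
other $P$ we have $\DD\supseteq\Z v_1$.
\end{proof}

\section{Abel's Equation}\label{s:abel}

\begin{proof}[Proof of Theorem~\ref{main}]
If $V\notin\D$, then Propositions \ref{pr:curve} and~\ref{pr:alg} show that
$A/\Z$ is finite. So $A=\frac1n\Z$, which is (ii).

Let $V\in\D$. Then every $T^{[s]}$ belongs to $\D$, and it remains to find the
Schwarzian equation. If $V\in\CC$, take $a=0$. Otherwise let
$F=\CC(V,V',\dots)$ and $D=(1/V')\partial$. In this proof $d$ denotes the
differential of $F$ \emph{over $\CC$}. The operators $\sigma_1$ and $D$ act on
the finite dimensional space $\Omega_{F/\CC}$, and they commute because
$T'\in\CC$. The element $dV$ generates this space over $F[D]$ and is fixed by
$\sigma_1$. So its least monic annihilator $L$ has coefficients fixed by
$\sigma_1$. That is, $L\in\C[D]$.

Let $\g$ be the space of exponential polynomials $w(t)$ with $L(d/dt)w=0$. We
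claim that it is closed under $[w_1,w_2]=w_1\dot w_2-w_2\dot w_1$. Form the
group algebra $\widetilde F$ over $F$ on symbols $E^b$, $b\in\C$, with
$DE^b=bE^b$. Embed the exponential polynomials in it by $t\mapsto V$ and
$e^{bt}\mapsto E^b$. Since $\Omega_{F/\CC}\cong F[D]/F[D]L$, we have $w\in\g$
exactly when some $\CC$-derivation $\delta_w\colon F\to\widetilde F$ commutes
with $\partial$ and sends $V$ to $w$. Extend it by $\delta_wE^b=bwE^b$; it
still commutes with $\partial$. The commutator of $\delta_{w_1}$ and
$\delta_{w_2}$ sends $V$ to $[w_1,w_2]$. This proves the claim.

Let $b$ be a root of $L$ of largest modulus. If $b=0$, then
$[t^{j-1},t^j]=t^{2j-2}$ shows that $L$ divides $D^3$. Let $b\ne0$. A root
$b_1\notin\{0,\pm b\}$ would give the infinitely many roots $b_1+jb$, by
repeated brackets with $e^{bt}$. If $te^{\pm bt}\in\g$, then
$e^{\pm2bt}\in\g$, which is impossible. If $t\in\g$, then $te^{bt}\in\g$. So in
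all cases $L$ divides $D^3-b^2D$. Direct computation now gives
$$
 d\Big(\{V,x\}-\tfrac12b^2(V')^2\Big)=(V')^2\,(D^3-b^2D)\,dV=0 .
$$
Thus $\{V,x\}-\frac12b^2(V')^2$ is algebraic over $\CC$, and so belongs to
$\CC$.
\end{proof}

\section{Three Examples}

When $T$ involves a single exponential, the integer $n$ in
Theorem~\ref{main} is $1$.

\begin{pr}\label{pr:one}
Let $T$ be transcendental over $\C(x)$ and algebraic over $\C(x,E)$, where
$E\in\K^\times$, $E'=u'E$, and $u$ is algebraic over $\C(x)$. If $V\notin\D$,
then $A=\Z$.
\end{pr}
\begin{proof}
Put $\omega=dE/E-du\in\Gamma$. Then $c_x(1)=\omega\otimes\xi\ne0$ for some
$\xi\in\E_{-1}$. By Lemma~\ref{lem:closed}, $\Lambda=\C[A]\omega$ is free. Let
$A=\frac1n\Z$. By Lemma~\ref{lem:spread}, $c_x(1/n)\in\Lambda\otimes\E_{-1}$.
View both sides of
$$
 c_x(1)=\sum_{k=0}^{n-1}[k/n]\,c_x(1/n)
$$
as finitely supported functions on $A$. The support on the right has diameter
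at least $(n-1)/n$. The support on the left is $\{0\}$. So $n=1$.
\end{proof}

\begin{ex}[Power series]
Let $f(z)$ be $e^z-1$ or $\sin z$, and let $T=1/f(1/x)$. Up to a constant
factor and the change of variable, the vector field $(1/V')\partial$ is the
iterative logarithm of $f$. By \cite{AB}, the iterative logarithm of a
nonlinear entire function is not differentially algebraic. So
Proposition~\ref{pr:one} applies. For real $s\notin\Z$, the formal power
series $f^{[s]}$ satisfies no algebraic differential equation.
\end{ex}

\begin{ex}[A deep example]
Let $T=x+1+xe^{-x^2}$, as in \cite[Ex.~4.7]{edgar}. With $E=e^{-x^2}$ we have
$c_x(1)=\omega\otimes\xi$, where $\omega=dE/E+2x\,dx$ and $\xi=xE/T'$. So
$$
 c_x(n)=\sum_{k=0}^{n-1}\sigma_k\omega\otimes[k]\xi .
$$
(The definition of $c_x$ does not use the assumption $V\notin\D$.) The elements
$[k]\xi\asymp xe^{-(x+k)^2}$ are linearly independent. So are the
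$\sigma_k\omega$. Indeed, taking residues in a relation among them would make
the $\sigma_kE$ multiplicatively dependent modulo $\C^\times$. Then a
nontrivial sum $\sum n_k(T^{[k]})^2$ would be constant. This is ruled out by
considering the largest $k$ that occurs, since
$$
 T^{[k]}=x+k+\sum_{0\le j<k}(x+j)e^{-(x+j)^2}+\mathrm O(e^{-3x^2/2}).
$$
Thus the tensor $c_x(n)$ has rank $n$. If $V\in\D$, then
$c_x(n)=([n]-1)(\theta_x-\theta_V)$ would have bounded rank. So $V\notin\D$.
By Proposition~\ref{pr:one}, only the integer iterates are differentially
algebraic.
\end{ex}

\begin{ex}[Julia example]\label{ex:julia}
Let $T=x^2+c$ with $c$ real, $c\ne0,-2$. Then $V=\log\log b/\log2$, where $b$
is the B\"ottcher series, $b\circ T=b^2$. By \cite{BB}, the B\"ottcher function
of a polynomial is differentially algebraic only when the polynomial is
conjugate to a monomial or, up to sign, to a Chebyshev polynomial. So
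$V\notin\D$, and $A\subset\Q$ by Theorem~\ref{main}. Since $c_x(1)=0$,
Lemma~\ref{lem:spread} shows that $T^{[s]}$ is algebraic for each $s\in A$.
But $T^{[s]}\sim x^{2^s}$, so $2^s$ is rational as well as $s$. Hence $A=\Z$.
\end{ex}

\begin{qu}\label{qu}
Is $A$ equal to $\R$ or to some $\frac1n\Z$ for every differentially
algebraic $T$ of exponentiality $0$, other than $x$? The case of transseries
built from Painlev\'e transcendents is not covered here. What is missing is a
version of Proposition~\ref{pr:torsion} for all of $\Gamma$.
\end{qu}

\end{document}
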